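\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

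\numberwithin{equation}{section}

\begin{document}

\title{Smallest Defining Polynomials of Number Fields of Odd Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH(K)$ be the least height of an integral polynomial defining the number field $K$, and let $D_K$ be the absolute discriminant. For every odd $n\ge 3$ we construct totally real fields of degree $n$ with $\HH(K)=D_K^{\,n/(6n-6)+o(1)}$. Hence the optimal exponent in Ruppert's problem on small generators exceeds $1/6$ in every degree. In prime degree the previous lower bound had order $1/n$. The result is unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n\ge2$. Infinitely many polynomials in $\Z[x]$ define $K$, and Ruppert \cite{Ruppert} asked how the smallest of them compares with the discriminant. In this paper we construct fields for which every defining polynomial is large.

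\begin{notation}
The height $H(f)$ of $f\in\Z[x]$ is the largest absolute value of a coefficient. We write $D_K$ for the absolute value of the discriminant of $K$, and we put
\[
\HH(K)=\min\{H(f): f\in\Z[x],\ K\cong\Q[x]/(f)\},\qquad
\kappa_n=\limsup_{\substack{[K:\Q]=n\\ D_K\to\infty}}\frac{\log\HH(K)}{\log D_K}.
\]
\end{notation}

Bhargava and Vemulapalli \cite{BV1} proved Ruppert's conjecture $\HH(K)\ll_n D_K^{1/2}$, and by a theorem of Widmer this exponent is optimal for even $n$. (See \cite{BV2} for this, and for independent work of Frei, Sofos and Widmer.) In \cite{BV2} they show that $\kappa_n\le (n-1)/(2n-1)$ for odd $n$, with a small further gain from a zero-free half-plane. They also show that $\kappa_n\ge 1/3$ when $3\mid n$, and they ask for the optimal exponent in each degree.

When $n$ has no small prime factor, the known lower bounds are far below these upper bounds. Silverman \cite{Silverman} proved that $\HH(K)\gg_n D_K^{1/(2n-2)}$ for every $K$. Vaaler and Widmer \cite{VW} bounded $\kappa_n$ below, for composite $n$, by a quantity of order $1/b$, where $b$ is the least prime factor of $n$. Dubickas \cite{Dubickas} proved that
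\[
\kappa_n\ge\frac{n+1}{2n(n-1)}
\]
for odd $n$. As far as we know this is the best bound in the literature for primes $n\ge7$, and it leaves open whether $\kappa_n$ tends to $0$ along the primes.

We show that it does not. Our main results are the following.
\begin{enumerate}
\item For odd $n\ge3$, every number in the interval $\left[\frac1{2n-2},\frac n{6n-6}\right]$ is the limit of $\log\HH(K)/\log D_K$ along a sequence of totally real fields of degree $n$ (Theorem \ref{th:main}).
\item For every $n\ge2$ we have $\frac16<\kappa_n\le\frac12$ (Corollary \ref{cor:main}).
\end{enumerate}
This settles the order of magnitude of the optimal exponent. We do not determine its exact value for odd $n\ge5$.

Section \ref{sec:prelim} collects facts about imaginary quadratic fields. In section \ref{sec:fields} we attach a field $K=\Q(z+z^{-1})$ to an ideal $\fa$ of such a field, where $z^n$ is an element of norm $1$, and we find its discriminant. In section \ref{sec:height} we write an arbitrary generator of $K$ as a rational function of $z$ of degree less than $n/2$. A resultant estimate then shows that the generator is large, unless a small power of $\fa$ is equivalent, up to ramified primes, to an ideal of small norm (Theorem \ref{th:height}). This is an arithmetic counterpart of the principle, familiar from the work of Lazarsfeld \cite{Lazarsfeld}, that a pencil of low degree on a curve in a surface is controlled by the surface. In section \ref{sec:classes} we use hyperelliptic curves to construct ideals with no such power (Theorem \ref{th:classes}). The main results are deduced in section \ref{sec:exponent}.

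\section{Preliminaries: Ideals and binary quadratic forms}\label{sec:prelim}

\begin{notation}
Until Corollary \ref{cor:main}, $n\ge3$ is an odd integer, and implied constants may depend on $n$. We let $F\subset\C$ be an imaginary quadratic field of discriminant $-\Delta$. A bar denotes complex conjugation, $\Nm$ the norm, and $\sim$ equivalence of ideals. Ideals are nonzero and may be fractional.
\end{notation}

The following facts are standard (see \cite{Cox}).
\begin{enumerate}
\item Every ideal $\fa$ has a basis $\omega_1,\omega_2$ for which
\[
Q(x,y)=\Nm(x\omega_1+y\omega_2)/\Nm\fa=ax^2+bxy+cy^2
\]
is a primitive integral form of discriminant $-\Delta$ with $|b|\le a\le c$. We call $Q$ a \emph{reduced form} of $\fa$. It satisfies $a^2\le ac\le\Delta/3$ and $Q(x,y)\ge\frac34a\max(|x|,|y|)^2$.
\item The nonzero values of $Q$ are exactly the norms of the integral ideals equivalent to $\fa$. They are also exactly the norms of the integral ideals equivalent to $\fa^{-1}\sim\bar\fa$.
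\item An ideal $\fr$ with $\fr=\bar\fr$ is a rational multiple of a product of distinct ramified primes. Such an ideal is called \emph{ambiguous}.
\end{enumerate}

\begin{defn}
For an ideal $\fa$, let $\mu(\fa)$ be the least norm of an integral ideal that is equivalent to $\fa^k\fr$ for some $1\le k\le n$ and some ambiguous ideal $\fr$.
\end{defn}

By (1) and (2), a reduced form of $\fa^k$ with $1\le k\le n$ satisfies
\begin{equation}\label{eq:reduced}
\mu(\fa)\le a\le c\le\Delta/\mu(\fa).
\end{equation}
In particular $\mu(\fa)\le\Delta^{1/2}$.

\begin{lem}\label{lem:cyclic}
Let $\fj$ be an integral ideal such that the group $\OO_F/\fj$ is cyclic of order $N$. Then every integral ideal equivalent to $\fj$ has norm at least $\min\{N,\Delta/(4N)\}$.
\end{lem}

\begin{proof}
The norms in question are the numbers $|\beta|^2/N$ with $0\ne\beta\in\fj$. If $\beta\in\Z$, then $N\mid\beta$. Otherwise $|\operatorname{Im}\beta|\ge\sqrt\Delta/2$.
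\end{proof}

We also need squarefree values of $Q$, uniformly in $Q$. The proof is the lattice argument of Greaves \cite{Greaves}.

\begin{lem}\label{lem:sieve}
For every $r$ there is a constant $C$ with the following property. Suppose that $2n\Delta$ has at most $r$ distinct prime factors, that $Q=ax^2+bxy+cy^2$ is a reduced form, and that $Y\ge Cc^{1/2}$. Then $Q$ represents a squarefree integer $q>1$, prime to $2n\Delta$, with
\[
aY^2\ll_r q\le 3cY^2.
\]
\end{lem}

\begin{proof}
Consider the integer pairs with $1\le x,y\le Y$. Call a pair \emph{bad} at a prime $p\mid 2n\Delta$ if $p\mid Q(x,y)$, and bad at any other prime $p$ if $p^2\mid Q(x,y)$. In the first case the bad pairs lie in at most two lattices of index $p$, and the remaining pairs have density at least $(1-1/p)^2\ge1/4$. In the second case, by Hensel's lemma, they lie in at most three lattices of index $p^2$, one of which is $p\Z^2$. Hence there is a $\delta=\delta(r)>0$ such that, for any $w$, at least $\delta Y^2-O_w(Y)$ pairs are bad at no prime $p\le w$.

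There are $O(Y^2/w)$ pairs with a common prime factor greater than $w$. A lattice of index $j$ contains $O(Y^2/j+1)$ of our pairs with $\gcd(x,y)=1$. Indeed, either its points in $[-Y,Y]^2$ span the plane, in which case there are $O(Y^2/j)$ of them, or they lie on one line. Since $Q(x,y)\le3cY^2$, the number of coprime pairs that are bad at some $p>w$ is
\[
\ll r\Big(\frac{Y^2}{w}+1\Big)+\sum_{w<p\le (3c)^{1/2}Y}\Big(\frac{Y^2}{p^2}+1\Big)\ll_r\frac{Y^2}{w}+c^{1/2}Y .
\]
Choose $w$, and then $C$, large in terms of $r$. At least $\delta Y^2/2$ pairs are then bad at no prime. One of them has $\max(x,y)\ge(\delta/2)^{1/2}Y$, and we take $q=Q(x,y)$.
\end{proof}

\section{A family of totally real fields}\label{sec:fields}

\begin{defn}
A pair $(\fa,\fq)$ of ideals of $F$ is \emph{admissible} if $\fq$ is integral, its norm $q$ is a squarefree integer greater than $1$ and prime to $2n\Delta$, and $\fq\fa^n$ is principal.
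\end{defn}

\begin{notation}
Given an admissible pair, choose $\gamma\in F$ and $z\in\C$ with
\[
\fq\fa^n=(\gamma),\qquad z^n=\tau:=\gamma/\bar\gamma,
\]
and put $L=F(z)$ and $K=\Q(z+z^{-1})$.
\end{notation}

Thus $K$ is generated by a root of $T_n(x)-(\tau+\bar\tau)$, where $T_n$ is the Chebyshev polynomial with $T_n(Z+Z^{-1})=Z^n+Z^{-n}$. The ideals $\fq$ and $\bar\fq$ are coprime, and
\begin{equation}\label{eq:tau}
(\tau)=\fq\,\bar\fq^{-1}(\fa\bar\fa^{-1})^n.
\end{equation}

\begin{lem}\label{lem:degree}
We have $[L:F]=n$. The field $K$ is totally real of degree $n$, and $K=L\cap\R$ and $L=KF$.
\end{lem}

\begin{proof}
By \eqref{eq:tau}, the valuation of $\tau$ at a prime dividing $\fq$ is $1$ modulo $n$. So $[L:F]=n$, and $\tau$ is not a root of unity. Since $|z|=1$, the conjugates of $z+z^{-1}$ over $F$ are the real numbers
\[
\theta_\zeta=\zeta z+(\zeta z)^{-1},\qquad \zeta^n=1.
\]
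They are distinct, because $z^2$ is not a root of unity. The field $L$ is stable under complex conjugation, so $L\cap\R$ has degree $n$. It contains $K$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:disc}
We have $D_K\asymp\Delta^{(n-1)/2}q^{n-1}$.
\end{prop}

\begin{proof}
At a prime dividing $2n$, the valuations of both sides are bounded in terms of $n$. Let $p\nmid2n$, let $\zeta_n$ be a primitive $n$-th root of unity, and let $I$ be an inertia group at $p$ in the Galois extension $F(z,\zeta_n)/\Q$. By \eqref{eq:tau}, the extension $F(z,\zeta_n)/F$ is unramified above $p$ unless $p\mid q$. So $I$ is trivial if $p\nmid q\Delta$.

If $p\mid q$, then $I$ is the Galois group of $F(z,\zeta_n)/F(\zeta_n)$. It has order $n$ and permutes the $\theta_\zeta$ transitively. If $p\mid\Delta$, then $I=\{1,\sigma\}$, where $\sigma$ fixes $\zeta_n$ and is nontrivial on $F$. Hence $\sigma z=\xi/z$ for some $\xi$ with $\xi^n=1$, and $\sigma\theta_\zeta=\theta_{1/(\zeta\xi)}$. As $n$ is odd, $\sigma$ fixes exactly one $\theta_\zeta$.

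The ramification is tame, so $\ord_pD_K$ is $n$ minus the number of orbits of $I$. This is $n-1$ if $p\mid q$, and $(n-1)/2$ if $p\mid\Delta$.
\end{proof}

\section{Height calculations: The smallest defining polynomial}\label{sec:height}

In this section we estimate $\HH(K)$ from both sides. The two bounds have the same order of magnitude when $\mu(\fa)\asymp\Delta^{1/2}$.

\begin{thm}\label{th:height}
Let $(\fa,\fq)$ be admissible, put $\mu=\mu(\fa)$, and suppose that $q\ge\mu^2$. Then
\[
q^{1/2}\mu^{(n-2)/2}\ll\HH(K)\ll q^{1/2}\Delta^{(n-1)/2}\mu^{-n/2},
\]
with constants depending only on $n$.
\end{thm}

The lower bound rests on three lemmas. Fix any $\alpha$ with $K=\Q(\alpha)$.

\begin{lem}\label{lem:interp}
There are coprime polynomials $A=\sum a_jZ^j$ and $B=\sum b_jZ^j$ in $F[Z]$ such that $\alpha=A(z)/B(z)$, the number $k=\max(\deg A,\deg B)$ satisfies $1\le k\le(n-1)/2$, and
\[
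a_{k-j}=\bar a_j,\qquad b_{k-j}=\bar b_j\qquad(0\le j\le k).
\]
\end{lem}

\begin{proof}
The $n+1$ elements $z^j,\alpha z^j$ with $0\le j\le(n-1)/2$ are linearly dependent over $F$. This gives a nontrivial relation $A(z)=\alpha B(z)$. Since $z$ has degree $n$ over $F$, we have $B(z)\ne0$, and we may cancel any common factor of $A$ and $B$. Since $\alpha\notin F$, we have $k\ge1$.

Put $A^*(Z)=Z^k\bar A(1/Z)$, and define $B^*$ in the same way. As $\bar\alpha=\alpha$ and $\bar z=1/z$, conjugating the relation gives $A^*(z)=\alpha B^*(z)$. So $AB^*-A^*B$ vanishes at $z$. Its degree is less than $n$, so it is zero. By coprimality and a comparison of degrees, $(A^*,B^*)=\epsilon(A,B)$ with $\epsilon\in F^\times$. Applying $*$ again shows that $\epsilon\bar\epsilon=1$. By Hilbert's Theorem 90, $\epsilon=c/\bar c$ with $c\in F^\times$. Then $(cA)^*=cA$ and $(cB)^*=cB$, so we replace $(A,B)$ by $(cA,cB)$.
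\end{proof}

\begin{notation}
For a place $v$ of $F$, put $|x|_v=(\Nm\fp)^{-\ord_\fp x}$ if $v$ corresponds to the prime $\fp$, and $|x|_v=x\bar x$ if $v=\infty$. Extend $|\cdot|_v$ to an algebraic closure of $F_v$. For finite $v$, let $\lambda_v\in F_v$ be a local generator of $\fa\bar\fa^{-1}$, and put $\lambda_\infty=1$. Since $\fa\bar\fa^{-1}$ has norm $1$,
\begin{equation}\label{eq:lambda}
\prod_v|\lambda_v|_v=1.
\end{equation}
Put $A_v(Z)=A(\lambda_vZ)$, $B_v(Z)=B(\lambda_vZ)$ and $\tau_v=\tau/\lambda_v^n$. Let $S_v$ be the largest value of $|\cdot|_v$ on the coefficients of $A_v$ and $B_v$, and let
\[
P_v=\prod_{w^n=\tau_v}\max\{|A_v(w)|_v,|B_v(w)|_v\}.
\]
Let $R$ be the determinant of the Sylvester matrix whose $2k$ rows list the coefficients of $Z^jA$ and $Z^jB$ for $0\le j<k$. It is nonzero, because $A$ and $B$ are coprime and one of them has degree $k$. The corresponding determinant for $A_v,B_v$ is $R_v=\lambda_v^{k^2}R$.
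\end{notation}

\begin{lem}\label{lem:local}
For every place $v$,
\[
P_v\ge c_v\max\{1,|\tau_v|_v\}^k\,|R_v|_v\,S_v^{\,n-2k},
\]
where $c_v=1$ for finite $v\nmid n$, and $c_v>0$ depends only on $n$ for the other places.
\end{lem}

\begin{proof}
Both sides are homogeneous of degree $n$ in the pair $(A_v,B_v)$. After dividing by a largest coefficient, we may assume that $S_v=1$. By \eqref{eq:tau} there are three cases.

Suppose that $v\nmid q$, which includes $v=\infty$. Then $|\tau_v|_v=1$. Number the roots $w_1,\dots,w_n$ of $Z^n-\tau_v$ so that the quantities $m_i=\max\{|A_v(w_i)|_v,|B_v(w_i)|_v\}$ are nondecreasing. We have $|w_i|_v=1$ and $|w_i-w_j|_v\asymp1$ for $i\ne j$. Lagrange interpolation at $w_1,\dots,w_{k+1}$ gives $1=S_v\ll m_{k+1}$, so $m_i\gg1$ for all $i>k$. Now evaluate the $2k$ polynomials $Z^jA_v$ and $Z^jB_v$ at $w_1,\dots,w_{2k}$. The resulting matrix is the product of the Sylvester matrix and a Vandermonde matrix, and the entries of its $i$-th column have absolute value at most $m_i$. Hence
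\[
|R_v|_v\ll m_1\cdots m_{2k}\ll m_1\cdots m_n=P_v.
\]
If $v$ is finite and $v\nmid n$, then $|w_i-w_j|_v=1$, and by the ultrametric inequality all these constants are $1$.

Suppose that $v\mid\fq$. Then $\tau_v$ is a uniformizer of $F_v$. Let $\ell\le k$ be the least index for which the coefficient of $Z^\ell$ in $A_v$ or in $B_v$ is a unit. Each root $w$ has valuation $1/n$. As $k<n$, the nonzero terms of $A_v(w)$ have distinct valuations, and so do those of $B_v(w)$. It follows that $\max\{|A_v(w)|_v,|B_v(w)|_v\}=|w|_v^\ell$, so $P_v=|\tau_v|_v^\ell$. On the other hand, the columns of the Sylvester matrix belonging to $1,Z,\dots,Z^{\ell-1}$ are divisible by $\tau_v$. Hence $|R_v|_v\le|\tau_v|_v^\ell=P_v$.

Suppose that $v\mid\bar\fq$. Then $1/\tau_v$ is a uniformizer. Apply the previous case to $Z^kA_v(1/Z)$ and $Z^kB_v(1/Z)$ at the points $1/w$. This leaves $S_v$ and $|R_v|_v$ unchanged, and it divides $P_v$ by $\prod_w|w|_v^k=|\tau_v|_v^k$.
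\end{proof}

\begin{lem}\label{lem:coeff}
We have $\prod_vS_v\ge\mu(\fa)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:interp}, one of $A,B$ has the form $aZ^k+\dots+\bar a$ with $a\ne0$. So $S_v\ge\max\{|a\lambda_v^k|_v,|\bar a|_v\}$. Put $\fb=a\fa^k$. The product of these maxima over the finite places is
\[
\Nm\big(a\fa^k\bar\fa^{-k}+\bar a\OO_F\big)^{-1}=\frac{(\Nm\fa)^k}{\Nm(\fb+\bar\fb)},
\]
and the infinite place contributes $\Nm a$. Hence $\prod_vS_v\ge\Nm\fc$, where $\fc=\fb(\fb+\bar\fb)^{-1}$. The ideal $\fc$ is integral, and $(\fb+\bar\fb)^{-1}$ is ambiguous. Therefore $\Nm\fc\ge\mu(\fa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:height}]
Let $f\in\Z[x]$ be the primitive minimal polynomial of $\alpha$. Its Mahler measure $M(f)$ is the absolute value of the leading coefficient times the product of $\max(1,|\alpha'|)$ over the roots $\alpha'$. Landau's inequality states that $M(f)\le\sqrt{n+1}\,H(f)$. Since $L=KF$, the roots of $f$ are the images of $\alpha$ under the $n$ embeddings of $L$ over $F$. By Gauss's lemma, followed by the product formula for $\Nm_{L/F}B(z)$,
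\[
M(f)^2=\prod_v\ \prod_{f(\alpha')=0}\max\{1,|\alpha'|_v\}=\prod_vP_v.
\]
Multiply the inequalities of Lemma \ref{lem:local}. We have $\prod_v|R_v|_v=1$ by \eqref{eq:lambda} and the product formula, and $\prod_v\max\{1,|\tau_v|_v\}=q$. With Lemma \ref{lem:coeff} we obtain
\[
M(f)^2\gg q^k\mu^{n-2k}=\mu^n(q/\mu^2)^k\ge q\mu^{n-2}.
\]
Every integral polynomial defining $K$ is an integer multiple of such an $f$, so the lower bound follows.

For the upper bound, let $\omega_1,\omega_2$ be a basis of $\fa$ giving a reduced form, and put
\begin{equation}\label{eq:G}
G(x)=\frac{\gamma(\bar\omega_1x+\bar\omega_2)^n-\bar\gamma(\omega_1x+\omega_2)^n}{(\Nm\fa)^n\sqrt{-\Delta}} .
\end{equation}
The first term of the numerator has coefficients in $\fq\fa^n\bar\fa^n\subset(\Nm\fa)^n\OO_F$. As $(\beta-\bar\beta)/\sqrt{-\Delta}\in\Z$ for $\beta\in\OO_F$, we get $G\in\Z[x]$. The two linear polynomials in \eqref{eq:G} are not proportional, so $G\neq0$.

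The M\"obius transformation $x\mapsto(\omega_1x+\omega_2)/(\bar\omega_1x+\bar\omega_2)$ is defined over $F$, and it maps $\R\cup\{\infty\}$ onto the unit circle. The preimage of $z$ is therefore a real root of $G$ that generates $L$ over $F$. By Lemma \ref{lem:degree} it generates $K$ over $\Q$, so $G$ defines $K$. Finally, $|\gamma|^2=q(\Nm\fa)^n$, and $|\omega_i|^2\le\Delta\Nm\fa/\mu$ by \eqref{eq:reduced}. Hence $H(G)\ll q^{1/2}(\Delta/\mu)^{n/2}\Delta^{-1/2}$.
\end{proof}

\begin{example}
To illustrate the construction, let $n=5$, $\Delta=23$ and $\omega=(1+\sqrt{-23})/2$. The element $\gamma=9+\omega$ has norm $3\cdot2^5$, and $(\gamma)=\fq\fa^5$ with $\fq=(3,\omega)$ and $\fa=(2,\omega-1)$. The field $K$ is generated by a root of $x^5-5x^3+5x-169/96$. With the basis $2,\ \omega-1$ of $\fa$, formula \eqref{eq:G} gives
\[
G(x)=x^5-25x^4+10x^3+70x^2-25x-8 .
\]
\end{example}

\section{Ideal classes without small ideals}\label{sec:classes}

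We now show that the bound $\mu(\fa)\le\Delta^{1/2}$ is nearly attained. We obtain $\fa$ by specializing a divisor class on a hyperelliptic curve. Specialization of this kind goes back to Buell \cite{Buell} and Soleng \cite{Soleng}; see Gillibert \cite{Gillibert} for the hyperelliptic case.

\begin{thm}\label{th:classes}
Let $g\ge1$. There are infinitely many imaginary quadratic fields $F$, each with an ideal $\fa$, such that $\Delta$ has $O_g(1)$ prime factors and
\[
\mu(\fa)\gg_g\Delta^{g/(2g+2)}.
\]
\end{thm}

We need a curve with a sufficiently general rational point. Put
\[
e_i=i\cdot(2g+1)!\quad(1\le i\le2g+1),\qquad f_0(x)=\prod_i(x-e_i).
\]
For an integer $x_0$ with $y_0:=f_0(x_0)\ne0$, put $f=y_0f_0$. The curve $y^2=f(x)$ has genus $g$. It has one point $\infty$ at infinity, and it has the rational points $W_i=(e_i,0)$ and $P=(x_0,y_0)$.

\begin{lem}\label{lem:point}
For all but finitely many $x_0$, none of the divisors
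\begin{equation}\label{eq:divisor}
kg(P-\infty)+\sum_{i\in S}(W_i-\infty)+(g-1)\infty,\qquad 1\le k\le n,\quad S\subset\{1,\dots,2g+1\},
\end{equation}
is linearly equivalent to an effective divisor.
\end{lem}

\begin{proof}
Over $\overline\Q$, rescaling $y$ identifies each of our curves with $y^2=f_0(x)$. We may therefore fix this curve and let $P$ vary on it. The divisor \eqref{eq:divisor} has degree $g-1$, and $(2g-2)\infty$ is canonical. By Riemann--Roch, \eqref{eq:divisor} has a nonzero section if and only if $E-kgP$ has one, where
\[
E=(kg+g-1+|S|)\infty-\sum_{i\in S}W_i.
\]
The divisor $E$ does not depend on $P$. Its degree is $kg+g-1>2g-2$, so $h^0(E)=kg$. If a nonzero section of $E$ vanishes to order $kg$ at $P$, then $P$ is a zero of the Wronskian of a basis of sections. In characteristic zero this Wronskian is not identically zero.
\end{proof}

We also use the following consequence of the theorem of Green, Tao and Ziegler on linear forms in primes.

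\begin{thm}[\cite{GT10,GT12,GTZ}]\label{th:GTZ}
Let $\psi_1,\dots,\psi_t\colon\Z^2\to\Z$ be affine-linear forms. Suppose that their linear parts are pairwise linearly independent, and positive on a nonempty open convex cone $\Gamma\subset\R^2$. Suppose also that no prime divides all the values of $\psi_1\cdots\psi_t$. Then every translate of $\Gamma$ contains infinitely many points of $\Z^2$ at which all the $\psi_i$ are prime.
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:classes}]
Fix $x_0$ as in Lemma \ref{lem:point}. All choices below, up to that of $u$ and $v$, depend only on $n$ and $g$, and so do the implied constants.

\emph{Relations on the curve.} The ring $\RR=\Q[x,y]/(y^2-f)$ is a Dedekind domain. Let $I=(x-x_0,y-y_0)^g$ and $I_i=(x-e_i,y)$ be the ideals of the divisors $gP$ and $W_i$. Every ideal class of $\RR$ contains an ideal $(U,y-V)$, where $U,V\in\Q[x]$, the polynomial $U$ is monic of degree at most $g$, and $U\mid V^2-f$. This is the ideal of an effective divisor of degree $\deg U$ (Mumford's representation; see \cite{Cantor}). For each pair $(k,S)$ in \eqref{eq:divisor} we therefore have a relation
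\begin{equation}\label{eq:relation}
G_1\,I^k\prod_{i\in S}I_i=G_2\,(U,y-V),\qquad 0\ne G_1,G_2\in\RR.
\end{equation}
Here $\deg U=g$ by Lemma \ref{lem:point}.

These finitely many relations amount to finitely many polynomial identities among the given generators. So there is a positive multiple $m$ of $2y_0$ such that they all hold in $\RR_m=\Z[1/m][x,y]/(y^2-f)$, with $U$, $V$ and $(V^2-f)/U$ in $\Z[1/m][x]$. By taking norms to $\Q[x]$, we find a nonzero $\Psi\in\Z[x]$ that is divisible in $\RR$ by every $G_1$, $G_2$ and $U$ that occurs.

\emph{Choice of the field.} For each prime $p$, the $e_i$ miss a residue class modulo $p$: they are all divisible by $p$ if $p\le2g+1$, and otherwise there are fewer than $p$ of them. Hence we may choose $u_0\in\Z$ with $\Psi(u_0)\ne0$ and $f_0(u_0)$ prime to $m$. Let $m'=m\,|\Psi(u_0)|$. Since $f$ has odd degree, there is a compact interval $J$ of positive length, disjoint from $\frac12\Z$, on which $f<0$ and $\Psi\ne0$.

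Apply Theorem \ref{th:GTZ} to the forms $v$ and $\pm(u-e_iv)$ on $(u_0,1)+m'\Z^2$, with the signs that make them positive when $v>0$ and $u/v\in J$. The local condition holds by the preceding paragraph. We obtain infinitely many pairs
\[
(u,v)\equiv(u_0,1)\pmod{m'},\qquad s:=u/v\in J,
\]
for which $v$ and all the numbers $p_i=|u-e_iv|$ are prime. These primes do not divide $m$. Because $s\notin\frac12\Z$, they are distinct and $v\nmid u$.

Let $F=\Q(\sqrt{f(s)})$. We have $v^{2g+2}f(s)=-|y_0|\,v\,p_1\cdots p_{2g+1}$ and $p_i\asymp v$. So $F$ is imaginary and
\[
\Delta\asymp v^{2g+2}.
\]
The ramified primes are $v$, the $p_i$, and some divisors of $m$. Write $\fp_0$ for the prime of $F$ above $v$, and $\fp_i$ for the prime above $p_i$.

\emph{Specialization.} Sending $(x,y)$ to $(s,\sqrt{f(s)})$ defines a homomorphism
\[
\RR_m\longrightarrow\Z[1/mv]\big[\sqrt{f(s)}\big]=\OO_F[1/mv].
\]
We identify a nonzero ideal of the last ring with an integral ideal of $\OO_F$ prime to $mv$. The image of $I_i$ generates $\fp_i$. Let $\fa$ be the ideal generated by the image of $I$.

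At a prime above $m$, both $s$ and $\sqrt{f(s)}$ are integral, and $\Psi(s)$ has the same valuation as $\Psi(u_0)$. If $G$ is a fixed divisor of $\Psi$ in $\RR$, then the values of $G$ and $\Psi/G$ have valuations bounded below. Consequently the values of $G_1$, $G_2$ and $U$ are nonzero, and their valuations at the primes above $m$ are bounded on both sides.

Fix $(k,S)$, and let $\fj$ be the ideal generated by the image of $(U,y-V)$. Then
\[
\OO_F/\fj\cong\Z[1/mv]/(U(s))
\]
is cyclic. Its order is the part of $|v^gU(s)|$ prime to $mv$. The number $v^gU(s)$ is a unit at $v$, since $U$ is monic of degree $g$. It has bounded valuation at the divisors of $m$, and $|U(s)|\asymp1$. Hence $\Nm\fj\asymp v^g$. The group $\OO_F/\fj\fp_0$ is also cyclic, and its order is $\asymp v^{g+1}$. By Lemma \ref{lem:cyclic},
\begin{equation}\label{eq:large}
\text{every integral ideal equivalent to $\fj$ or to $\fj\fp_0$ has norm $\gg v^g$.}
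\end{equation}

Now let $\fc$ be an integral ideal with $\fc\sim\fa^k\fr$, where $1\le k\le n$ and $\fr$ is ambiguous. We may take $\fr$ to be a product of distinct ramified primes. Let $S$ be the set of $i\ge1$ with $\fp_i\mid\fr$. Specializing \eqref{eq:relation} and using $\fp_0^2=(v)$, we find that
\[
\fc\sim\fj\fe\qquad\text{or}\qquad\fc\sim\fj\fp_0\fe,
\]
where $\fe$ is supported above $m$ and has bounded exponents. For a bounded positive integer $d$, the ideal $d\fe^{-1}\fc$ is integral and has norm $\ll\Nm\fc$. So $\Nm\fc\gg v^g$ by \eqref{eq:large}. Thus $\mu(\fa)\gg v^g\asymp\Delta^{g/(2g+2)}$.
\end{proof}

\begin{remark}
We ask for prime values in order to control the ambiguous ideals. Apart from factors of bounded norm, they then all come from Weierstrass points of the curve.
\end{remark}

\section{The optimal exponent}\label{sec:exponent}

\begin{thm}\label{th:main}
Let $n\ge3$ be odd, and let
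\[
\frac1{2n-2}\le\kappa\le\frac n{6n-6}.
\]
There is a sequence of totally real fields $K$ of degree $n$, with $D_K\to\infty$, such that
\[
\HH(K)=D_K^{\,\kappa+o(1)}.
\]
\end{thm}

\begin{proof}
Fix a real number $\rho\ge1$ and an integer $g\ge1$, and put $\eta=1/(2g+2)$. Let $(F,\fa)$ run through the pairs given by Theorem \ref{th:classes}. Then $\Delta\to\infty$, and $\mu=\mu(\fa)$ satisfies
\[
\Delta^{1/2-\eta}\ll_g\mu\le\Delta^{1/2}.
\]
Let $Q=ax^2+bxy+cy^2$ be a reduced form of $\fa^n$. By \eqref{eq:reduced},
\[
\Delta^{1/2-\eta}\ll_g a\le c\ll_g\Delta^{1/2+\eta}.
\]
Put $Y=\Delta^{(2\rho-1)/4+\eta}$. Then $Y/c^{1/2}\to\infty$, and $2n\Delta$ has a bounded number of prime factors. For large $\Delta$, Lemma \ref{lem:sieve} gives a squarefree value $q>1$ of $Q$, prime to $2n\Delta$, with
\[
\Delta^{\rho+\eta}\ll_g q\ll_g\Delta^{\rho+3\eta}.
\]
This value is the norm of an integral ideal $\fq\sim\fa^{-n}$. So $(\fa,\fq)$ is admissible, and $q\ge\Delta\ge\mu^2$ for large $\Delta$.

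Let $K$ be the associated field. By Proposition \ref{prop:disc} and Theorem \ref{th:height},
\begin{align*}
\frac{\log D_K}{\log\Delta}&=(n-1)\Big(\rho+\frac12\Big)+O(\eta)+o(1),\\
\frac{\log\HH(K)}{\log\Delta}&=\frac\rho2+\frac{n-2}4+O(\eta)+o(1)
\end{align*}
as $\Delta\to\infty$, where the constants in $O(\eta)$ depend only on $n$. Let $g\to\infty$, taking $\Delta$ sufficiently large for each $g$. We obtain a sequence of fields along which $\log\HH(K)/\log D_K$ tends to
\[
\frac{2\rho+n-2}{2(n-1)(2\rho+1)}.
\]
This continuous function of $\rho$ equals $n/(6n-6)$ at $\rho=1$, and it tends to $1/(2n-2)$ as $\rho\to\infty$. The set of attainable limits is closed, so it contains the whole interval.
\end{proof}

\begin{cor}\label{cor:main}
For odd $n\ge3$,
\[
\frac n{6n-6}\le\kappa_n\le\frac{n-1}{2n-1}.
\]
For every $n\ge2$ we have $\frac16<\kappa_n\le\frac12$. In particular, in every degree $n\ge 2$ there are infinitely many fields $K$ that have no defining polynomial of height at most $D_K^{1/6}$.
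\end{cor}

\begin{proof}
For odd $n$ the lower bound follows from Theorem \ref{th:main}, and the upper bound is \cite[Theorem 1]{BV2}. For even $n$ we have $\kappa_n=1/2$, as recalled in the introduction.
\end{proof}

\begin{example}
For $n=7$, $11$ and $101$, the bound of \cite{Dubickas} gives $\kappa_n\ge0.095$, $0.054$ and $0.005$, respectively. Corollary \ref{cor:main} gives $\kappa_n\ge0.194$, $0.183$ and $0.168$.
\end{example}

\begin{remark}
Bhargava and Vemulapalli also ask about the optimal exponent for a fixed Galois group and signature. For large $\Delta$ we have $F\not\subset\Q(\zeta_n)$, so the Galois group of $F(z,\zeta_n)/F$ acts on the $\theta_\zeta$ as the full affine group $(\Z/n\Z)\rtimes(\Z/n\Z)^\times$. Complex conjugation fixes every $\theta_\zeta$. Theorem \ref{th:main} therefore holds within the totally real fields having this solvable Galois group.
\end{remark}

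\end{document}
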